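\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Roman{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
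\newcommand{\bG}{\mathbf G}
\newcommand{\bV}{\mathbf V}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hocolim}{hocolim}

\title{The homology of asymptotically rigid mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the asymptotically rigid mapping class group of any $d$-ary Cantor manifold with a fixed boundary component, in any dimension, has the homology of the corresponding stable mapping class group once $d-1$ is inverted. No stability or finiteness hypothesis is needed. For surfaces and handlebodies of infinite genus we determine the integral homology for all values of the parameters, including the groups of Houghton type, in terms of infinite loop spaces. In the Cantor case this decides exactly when the homology is the stable one.
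\end{abstract}

\maketitle

\textit{Asymptotically rigid mapping class groups} are groups of symmetries of manifolds assembled, along a tree, from infinitely many copies of one compact piece. They originate in the work of Funar and Kapoudjian on surfaces \cite{FK1,FK2}. They were defined in all dimensions by Aramayona, Bux, Flechsig, Petrosyan and Wu \cite{ABFPW}, and for handlebodies by Domingo-Zubiaga \cite{DZ}. Much of their interest comes from a discovery made in \cite{FK2}: a single finitely generated group of this kind can carry the \textit{stable homology} of a whole sequence of mapping class groups.

Here is a rough description; details are in Section \ref{S1}. Start from a compact manifold $O$, sum it with $r$ copies of a compact manifold $Y$, sum each of these with $d$ further copies of $Y$, and continue forever. The sums are either all connected sums or all boundary connected sums. The spheres or discs along which they are formed are called \textit{spots}. The group $\B_{d,r}(O,Y)$ consists of the mapping classes of the resulting manifold that, outside a compact set, take copies of $Y$ to copies of $Y$ by the identity. For handlebodies it is the group $\HH_{d,r}(O,Y)$ of \cite{DZ}. When $d\geq2$ the ends form a Cantor set, and $\B_{d,r}(O,Y)$ maps onto the Higman--Thompson group $V_{d,r}$, with kernel the compactly supported mapping class group.

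The integral homology of $\B_{d,r}(O,Y)$ has been identified with the stable homology only for $d=2$, and only for a short list of pieces: the torus and $S^1\times S^2$ \cite{ABFPW}, the solid torus \cite{DZ}, and an analog for graphs \cite{HKUW}. Earlier rational results are in \cite{FK2,AF}. The integral proofs all use the same two inputs. One is that $V_{2,r}$ is acyclic, by Szymik and Wahl \cite{SW}; this fails for $V_{d,r}$ whenever $d\geq3$. The other is a stability theorem saying that the number of spots does not affect the stable homology; this fails already for general $3$-manifolds \cite{HW}.

Two questions remain. For which manifolds do these groups realize the stable homology? And what is their homology when $d\neq2$? Our first theorem shows that the phenomenon requires nothing of $Y$. We call $O$ \textit{rooted} if part of its boundary is kept fixed, as is needed to define the stabilization maps $\Map(O\#Y^{\#g})\to\Map(O\#Y^{\#(g+1)})$.

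\begin{theorem}\label{Main1}
Let $O$ be rooted, let $Y$ be arbitrary, and let $d\geq2$ and $r\geq1$.
\begin{enumerate}
\item With coefficients in $R=\ZZ[\frac1{d-1}]$,
$$H_*(\B_{d,r}(O,Y);R)\cong\varinjlim_g H_*(\Map(O\#Y^{\#g});R).$$
In particular, for $d=2$ this holds with integer coefficients.
\item The natural map $\B_{d,r}(O,Y)\to\B_{d,r+1}(O,Y)$ induces an isomorphism in integral homology.
\end{enumerate}
\end{theorem}

This applies in every dimension, including dimension four, and to manifolds whose mapping class groups are not finitely generated. The inclusion, intersection and cancellation properties assumed in \cite{ABFPW} are not used. Part (2) was known when $O$ is a $2$-disc and $Y$ a $2$-sphere, by Skipper and Wu \cite{SkW}.

For surfaces and handlebodies we also determine what happens at the primes dividing $d-1$, and no root is needed. Let $\Gamma_\infty$ be the stable mapping class group of surfaces, respectively of handlebodies. There is a connective spectrum $E$ with $H_*(\Gamma_\infty)\cong H_*(\Omega^\infty_0E)$, and $\pi_0E\cong\ZZ$ is generated by the class $y\colon\Sph\to E$ of a handle, where $\Sph$ is the sphere spectrum. For surfaces, $E$ is the connective cover of $MTSO(2)$ by the Madsen--Weiss theorem \cite{MW}. For handlebodies, Hatcher has announced that $\Omega^\infty_0E$ has the homology of $Q_0(BSO(3)_+)$ (see the introduction of \cite{BP}); we do not use this.

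\begin{theorem}\label{Main2}
Let $O$ and $Y$ be both surfaces or both handlebodies, with $Y$ of genus $h\geq1$. Let $d\geq2$ and $r\geq1$, and let $E_{d,h}$ be the cofiber of $(d-1,hy)\colon\Sph\to\Sph\vee E$. Then
$$H_*(\B_{d,r}(O,Y))\cong H_*(\Omega^\infty_0E_{d,h}).$$
\end{theorem}

There is a cofiber sequence $E\to E_{d,h}\to\Sph/(d-1)$, so the answer is an extension of the Moore spectrum of Szymik--Wahl by $E$. Working out this extension gives the following.

\begin{corollary}\label{Cor3}
In the situation of Theorem \ref{Main2}, let $\delta=\gcd(d-1,h)$. For handlebodies, and for surfaces with $d$ even,
$$H_*(\B_{d,r}(O,Y))\cong H_*(\Gamma_\infty\times V_{\delta+1,1}).$$
The groups $\B_{d,r}(O,Y)$ and $\Gamma_\infty$ have isomorphic homology if and only if $\gcd(d-1,h)=1$ in the handlebody case, and if and only if $\gcd(d-1,2h)=1$ in the surface case.
\end{corollary}

The groups $\HH_{d,r}(O,Y)$ of type $F_\infty$ in \cite{DZ} have $h=1$, so \textit{all} of them have the stable homology of handlebody groups. For odd $d$ the isomorphism is not induced by the compactly supported subgroup, since $V_{d,r}$ then has abelianization $\ZZ/2$. The corresponding surface groups have the stable homology precisely when $d$ is even.

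Our last result treats $d=1$, where there are $r$ ends. It covers the surface Houghton groups of \cite{ABKL} and their handlebody analogs in \cite{DZ}. Let $P\B_{1,r}(O,Y)$ be the subgroup fixing every end, and let $(S^1)^r\hq\Sym_r$ denote the homotopy quotient by the symmetric group.

\begin{theorem}\label{Main4}
Let $O$ and $Y$ be as in Theorem \ref{Main2}, and let $r\geq1$. Then $\B_{1,r}(O,Y)$ has the homology of a path component of the homotopy fiber of
$$(S^1)^r\hq\Sym_r\xrightarrow{\ \mu\ }\Omega^\infty\Sigma\Sph\xrightarrow{\ hy\ }\Omega^\infty\Sigma E,$$
where $\mu$ adds up $r$ copies of the unit map $S^1\to\Omega^\infty\Sigma\Sph$. Moreover,
$$H_*(P\B_{1,r}(O,Y))\cong H_*(\ZZ^{r-1}\times\Gamma_\infty),$$
except for handlebodies with $h$ odd and $r\geq3$, where this fails in degree one.
\end{theorem}

The new ingredient in Theorem \ref{Main1} is a substitute for homological stability that holds for all manifolds. One can add a copy of $Y$ at the root or at a spot, and on $H_q$ the difference of these two operations is nilpotent of order at most $2q+1$. We deduce this from the polynomiality of the homology of configuration spaces, due to Church, Ellenberg and Farb \cite{CEF}. It reduces the problem to a vanishing theorem for $V_{d,r}$ with polynomial coefficients, in the spirit of \cite{DV}. That step uses the standard filtration of functors on pointed sets (see \cite{Pir}) and a resolution modeled on Matui's computation for shifts of finite type \cite{Matui}. Theorems \ref{Main2} and \ref{Main4} combine Tillmann's cobordism category argument \cite{Till} with the description of Thompson-like groups by categories of forests, as in \cite{Thu,SW}.

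\textbf{Plan of the paper.}
Section \ref{S1} defines the groups. Section \ref{S2} proves the nilpotence statement and computes the homology of the compactly supported subgroup. Section \ref{S3} proves the vanishing theorem, and Section \ref{S4} deduces Theorem \ref{Main1}. Section \ref{S5} specializes to surfaces and handlebodies and compares $\B_{d,r}(O,Y)$ with a homotopy fiber. This fiber is identified in Section \ref{S6} for $d\geq2$ and in Section \ref{S7} for $d=1$. Appendix \ref{App} constructs a map $E\to\Sph$ used in both.

\section{Tree manifolds and asymptotically rigid mapping class groups}\label{S1}

This section puts the definitions of \cite{ABFPW,ABKL,DZ} in a common language. Manifolds are smooth, oriented and of a fixed dimension $n$. Diffeomorphisms preserve orientation, and corners are rounded without comment. Homology has integer coefficients unless otherwise stated, and $0\in\NN$.

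\subsection{Spotted manifolds}
Let $O$ and $Y$ be compact and connected. We work in two settings at once.
\begin{itemize}
\item \textit{Connected sums.} Here $n\geq2$, the manifold $Y$ is closed, and $\partial_0O=\partial O$. A \textit{ball} in a manifold is an embedding of $D^n$ in its interior.
\item \textit{Boundary connected sums.} Here $n\geq3$, both $O$ and $Y$ have nonempty connected boundary, and $\partial_0O$ is a finite, possibly empty, union of disjoint discs in $\partial O$. A \textit{ball} is an embedded half-disc that meets the boundary exactly in its flat face, away from $\partial_0O$.
\end{itemize}
Surfaces belong to the first setting and handlebodies to the second. We write $\#$ for either sum; the empty sum is $S^n$, respectively $D^n$. We call $O$ \textit{rooted} if $\partial_0O\neq\emptyset$, and then choose a component of $\partial_0O$ as the \textit{root}. All diffeomorphisms and isotopies fix $\partial_0O$ pointwise.

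Deleting a ball leaves a parametrized sphere or disc, called a \textit{spot}. It is \textit{outgoing} if the embedding preserves orientation, and \textit{incoming} otherwise. A sum is formed by gluing an incoming spot to an outgoing one. Spots are outgoing unless we say otherwise.

We fix a decomposition $Y=Z^{\#h}$ with $h\geq1$. For Theorem \ref{Main1} we take $Z=Y$ and $h=1$. For the other results, $Z$ is the torus or the solid torus.

For $g\geq0$ and a finite set $S$, let $W_g(S)$ be $O\#Z^{\#g}$ with spots labeled by $S$. Let $\Gamma_g(S)=\Map(W_g(S))$ be its mapping class group, with all spots fixed pointwise. By the disc theorem, $W_g(S)$ is unique up to a diffeomorphism respecting the labels and parametrizations. Two such diffeomorphisms differ by an element of $\Gamma_g(S)$, so $H_*(\Gamma_g(S))$ is defined up to canonical isomorphism.

\subsection{Tree manifolds}
Let $d,r\geq1$. The \textit{piece} $Y^d$ is $Y$ with one incoming spot and $d$ ordered outgoing spots. The \textit{tree manifold} $\T=\T_{d,r}(O,Y)$ is obtained from $W_0(\{1,\dots,r\})$ by gluing a copy of $Y^d$ to each spot, and repeating forever.

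The spots that appear are the vertices of a forest of $r$ infinite rooted planar $d$-ary trees. The pieces are its \textit{carets}, a caret being a vertex together with its $d$ children. A \textit{finite subforest} $F$ is obtained from the $r$ initial vertices by attaching finitely many carets, one at a time, at leaves. We write $|F|$ for its number of carets and $L(F)$ for its set of leaves. It determines a \textit{suited submanifold}
$$M_F\cong W_{h|F|}(L(F)).$$

\begin{defi}(Asymptotically rigid mapping class group).
A diffeomorphism of $\T$ is \textit{asymptotically rigid} if it maps some suited submanifold $M_F$ onto a suited submanifold, and maps each piece outside $M_F$ onto a piece by the identity of $Y^d$. The group $\B=\B_{d,r}(O,Y)$ consists of these diffeomorphisms, up to isotopies that are constant outside a compact set.
\end{defi}

For surfaces and handlebodies one may equally use homeomorphisms and arbitrary isotopies; see \cite[Proposition 3.11]{ABFPW} and \cite[Section 1]{DZ}.

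\subsection{Relation with Higman--Thompson groups}
Let $V_{d,r}$ be the group of bijections $L(F)\to L(F')$, modulo attaching a caret to a leaf and to its image. For $d\geq2$ this is the Higman--Thompson group, which acts by prefix replacements on the Cantor set
$$X_r=\{1,\dots,r\}\times\K,\qquad \K=\{1,\dots,d\}^{\NN}.$$
For $d=1$ it is $\ZZ^r\rtimes\Sym_r$. The action on spots gives an exact sequence
\begin{equation}\label{ses}
1\to\B^c\to\B\to V_{d,r},\qquad \B^c=\varinjlim_F\Map(M_F).
\end{equation}
Every bijection $L(F)\to L(F')$ with $|F|=|F'|$ is realized by a diffeomorphism $M_F\to M_{F'}$. For $d\geq2$ the equality $|F|=|F'|$ is automatic, so the last map is onto. We consider $d=1$ only for surfaces and handlebodies. There the genus forces $|F|=|F'|$, and the image is $\ZZ^{r-1}\rtimes\Sym_r$.

\begin{theor}[Szymik--Wahl \cite{SW}]\label{SW}
Let $d\geq2$ and $r\geq1$. The inclusion $V_{d,r}\to V_{d,r+1}$ is a homology isomorphism, and $H_*(V_{d,r})\cong H_*(\Omega_0^\infty\,\Sph/(d-1))$. The group $V_{d,r}$ is acyclic if and only if $d=2$.
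\end{theor}

The Moore spectrum $\Sph/(d-1)$ becomes trivial when $d-1$ is inverted. Hence $V_{d,r}$ is acyclic over $R=\ZZ[\frac1{d-1}]$.

\section{Gluing maps}\label{S2}

In Sections \ref{S2}--\ref{S4}, the manifold $O$ is rooted and $d\geq2$. The aim of this section is to describe $H_q(\B^c)$ as a $V_{d,r}$-module.

\subsection{Weighted maps}
For a finite set $S$ put $S_+=S\sqcup\{0\}$, where $0$ stands for the root.

\begin{defi}(Weighted maps).
The objects of the category $\bW$ are the finite sets. A morphism $S\to S'$ is a pair $(f,\ell)$ of functions $f\colon S'_+\to S_+$ and $\ell\colon S_+\to\NN$ with $f(0)=0$. We call $\ell$ the \textit{weight}. Composition is given by
$$(f',\ell')\circ(f,\ell)=(f\circ f',\ \ell+f_*\ell'),\qquad (f_*\ell')(s)=\sum_{f(s')=s}\ell'(s').$$
\end{defi}

We need two kinds of endomorphisms of $S$. For $s\in S_+$, let $t_s$ have underlying map the identity, with weight one at $s$ and zero elsewhere. For $s\in S$, let $e_s$ have weight zero, and underlying map sending $s$ to $0$ and fixing everything else. The $e_s$ are commuting idempotents, the $t_s$ commute with each other, and $t_0$ commutes with every morphism. Moreover,
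\begin{equation}\label{factor}
(f,\ell)=(f,0)\circ\prod_{s\in S_+}t_s^{\ell(s)}.
\end{equation}

A morphism $(f,\ell)$ prescribes an enlargement of $W_g(S)$. To each spot $s\in S$, glue a copy of $Z^{\#\ell(s)}$ with one incoming spot and with outgoing spots labeled by $f^{-1}(s)$. To the root, glue a collar that is summed with $\ell(0)$ copies of $Z$ and has spots labeled by $f^{-1}(0)\setminus\{0\}$. The far end of the collar is the new root. The result is a model of $W_{g'}(S')$, where $g'=g+\sum_s\ell(s)$, and extension by the identity gives a homomorphism $\Gamma_g(S)\to\Gamma_{g'}(S')$.

Two successive enlargements attach, at each $s\in S_+$, a manifold diffeomorphic relative to its spots to the one prescribed by the composite morphism. We therefore obtain functors from $\bW$ to abelian groups:
$$G_q(S)=\bigoplus_{g\geq0}H_q(\Gamma_g(S)),\qquad T_q(S)=G_q(S)/(t_0-1)G_q(S)=\varinjlim_gH_q(\Gamma_g(S)).$$
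Geometrically, $t_s$ adds a copy of $Z$ at $s$, while $e_s$ fills in the spot $s$ and creates it again next to the root. The group $T_q(\emptyset)$ is the $q$-th stable homology group.

\subsection{Polynomiality}
A functor $T$ from $\bW$ to abelian groups has \textit{degree at most $m$} if
$$\epsilon_U=\prod_{s\in U}(1-e_s)$$
acts as zero on $T(S)$ whenever $U\subset S$ and $|U|>m$. This property passes to subfunctors and quotients.

\begin{prop}\label{poly}
The functors $G_q$ and $T_q$ have degree at most $2q$.
\end{prop}

\begin{proof}[\sc Proof of Proposition {\rm\ref{poly}}]
Fix $g$ and put $W=W_g(\emptyset)$. Let $N$ be the interior of $W$ in the setting of connected sums, and $\partial W\setminus\partial_0O$ in the other setting. It is the interior of a compact connected manifold with nonempty boundary, and $\dim N\geq2$. The space of $S$-tuples of disjoint orientation-preserving balls in $W$ is weakly equivalent to the connected space $\Fr_S(N)$ of $S$-tuples of distinct points of $N$, each with a positive tangent frame.

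Place the balls defining $W_g(S)$ in a collar of the root. The diffeomorphism group of $W$ is weakly equivalent to the subgroup fixing this collar. Hence its orbit map to the space of balls is trivial on homotopy groups, and the isotopy extension fibration gives an exact sequence
\begin{equation}\label{birman}
1\to\pi_1\Fr_S(N)\to\Gamma_g(S)\to\Gamma_g(\emptyset)\to1.
\end{equation}

For $s\in S$, choose a collar of the root that contains the ball $s$ and misses the other balls. Forgetting $s$, and then choosing representatives that fix this collar, defines an endomorphism of $\Gamma_g(S)$ inducing $e_s$. It covers the identity of $\Gamma_g(\emptyset)$. On the kernel, it is induced by the self-map of $\Fr_S(N)$ that deletes the point $s$, pushes the other points off the collar, and inserts $s$ in the collar. We claim that, for this action,
\begin{equation}\label{claim}
\epsilon_U=0\ \text{ on }\ H_j(\pi_1\Fr_S(N))\quad\text{if }|U|>2j.
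\end{equation}

Suppose that $\dim N\geq3$. Then $\pi_1\Fr_S(N)=\pi^S$, where $\pi$ is the fundamental group of the oriented frame bundle, and $e_s$ kills the factor indexed by $s$. The normalized chains on $\pi$ have the form $\ZZ\oplus C$, with $C$ in positive degrees. The operator $\epsilon_U$ projects $(\ZZ\oplus C)^{\otimes S}$ onto a summand concentrated in degrees at least $|U|$, which gives \eqref{claim}.

Suppose that $\dim N=2$. Then $N$ is parallelizable, so $\Fr_S(N)\simeq\Conf_S(N)\times(S^1)^S$, and this space is aspherical. The $e_s$ act on the homology of each factor as commuting idempotents. By \cite[Section 6.4]{CEF} (see also \cite[Theorem 1.1]{MiW}), the group $H_i(\Conf_S(N))$ is spanned by classes in which at most $2i$ points move, the others being inserted at the root. Such a class is fixed by $e_s$ for every inserted point $s$. Thus at most $2i$ of the $e_s$ vanish on any nonzero joint eigenspace in $H_i(\Conf_S(N))$. For the free abelian group $H_k((S^1)^S)$ the corresponding number is $k$. The K\"unneth formula gives \eqref{claim}.

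Now let $|U|>2q$. The operator $\epsilon_U$, with its factors in any fixed order, acts on the Lyndon--Hochschild--Serre spectral sequence of \eqref{birman}. On the second page it acts through the coefficients, so it vanishes in total degree $q$ by \eqref{claim}. Hence it is nilpotent on $H_q(\Gamma_g(S))$. It is also idempotent there, so it is zero.
\end{proof}

\subsection{Nilpotence}
The next lemma takes the place of homological stability.

\begin{lem}\label{nil}
Let $T$ have degree at most $m$, and let $k>m$. Then every composite
\begin{equation}\label{word}
\phi_k(t_{s_k}-t_0)\cdots\phi_2(t_{s_2}-t_0)\,\phi_1(t_{s_1}-t_0),
\end{equation}
where the $\phi_i$ are composable morphisms of $\bW$, acts as zero on $T$.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{nil}}]
We compute with integer combinations of morphisms. The idea is to put an auxiliary spot in place of each added copy of $Z$, and to fill in these spots only at the end.

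For a finite set $J$ disjoint from $S$, let $\tau_J\colon S\sqcup J\to S$ have underlying map the inclusion, with weight one on $J$ and zero elsewhere. It fills each spot of $J$ with a copy of $Z$. For $\phi\colon S\to S'$, let $\phi^J\colon S\sqcup J\to S'\sqcup J$ be the extension by the identity of $J$, with weight zero on $J$. The composition rule gives
\begin{equation}\label{commute}
\phi\,\tau_J=\tau_J\,\phi^J,\qquad \phi^Je_j=e_j\,\phi^J\quad(j\in J).
\end{equation}
Given $s\in S$ and a new label $j$, let $\Delta\colon S\to S\sqcup\{j\}$ have weight zero, and underlying map that fixes $S$ and sends $j$ to $s$. Then $\tau_{\{j\}}\Delta=t_s$ and $\tau_{\{j\}}e_j\Delta=t_0$, so
$$t_s-t_0=\tau_{\{j\}}(1-e_j)\Delta.$$
Substitute this for each of the $k$ differences in \eqref{word}, using a different new label each time, and let $J$ be the set of these labels. By \eqref{commute}, each factor $\tau_{\{j\}}(1-e_j)$ can be moved to the left past any morphism not involving $j$, provided that morphism is extended by the identity of $\{j\}$. By induction on $k$, the composite \eqref{word} equals $\tau_J\,\epsilon_J\,\psi$ for some morphism $\psi$. Since $|J|=k>m$, it acts as zero.
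\end{proof}

\subsection{The compactly supported subgroup}
An inclusion $F\subset F'$ of finite subforests gives a morphism $\phi_{F,F'}\colon L(F)\to L(F')$ of $\bW$. Its underlying map sends a leaf of $F'$ to its ancestor in $L(F)$. Its weight at $s\in L(F)$ is $h$ times the number of carets of $F'$ at or below $s$, and its weight at $0$ is zero. For any functor $T$ on $\bW$, put
$$T[r]=\varinjlim_FT(L(F)).$$
The bijections $L(F)\to L(F')$ make $T[r]$ a $V_{d,r}$-module, and $T\mapsto T[r]$ is exact.

There is a natural $V_{d,r}$-equivariant map $T[r]\to T[r+1]$. It is induced by the morphisms $L(F)\to L(F)\sqcup\{r+1\}$ of weight zero whose underlying map sends the new vertex to $0$. Geometrically, we glue to the root a collar with one spot, and an infinite tree of pieces to that spot. Extension by the identity then defines the homomorphism $\B_{d,r}(O,Y)\to\B_{d,r+1}(O,Y)$ of Theorem \ref{Main1}.

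\begin{prop}\label{kernel}
There are isomorphisms of $V_{d,r}$-modules $H_q(\B^c)\cong T_q[r]$, compatible with increasing $r$.
\end{prop}

\begin{proof}[\sc Proof of Proposition {\rm\ref{kernel}}]
The inclusion $M_F\subset M_{F'}$ induces $\phi_{F,F'}$ in homology. So the maps
$$H_q(\Map(M_F))=H_q(\Gamma_{h|F|}(L(F)))\to T_q(L(F))$$
assemble into a map $H_q(\B^c)\to T_q[r]$, which is compatible with increasing $r$. It is equivariant, because a diffeomorphism $M_F\to M_{F'}$ induces in homology the map given by its bijection of spots.

Put $\nu=2q+1$. By Proposition \ref{poly} and Lemma \ref{nil}, we have $(t_s-t_0)^\nu=0$ on $G_q(S)$. Hence $t_s^\nu=t_0\,p$ there, where $p$ is a homogeneous polynomial of degree $\nu-1$ in $t_s$ and $t_0$. Given $F$ and $m\geq0$, pick $s\in L(F)$, and pick $F'\supset F$ with at least $\nu m$ carets at or below $s$. By \eqref{factor}, on $G_q(L(F))$ we have
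$$\phi_{F,F'}=t_0^m\psi=\psi\,t_0^m,$$
where $\psi$ is a combination of morphisms that raises $g$ by $h|F'|-h|F|-m$.

A class in $H_q(\Map(M_F))$ that vanishes in $T_q(L(F))$ is killed by some $t_0^m$. It therefore vanishes in $H_q(\Map(M_{F'}))$, which proves injectivity. Any element of $T_q(L(F))$ is represented by some $v\in H_q(\Gamma_{h|F|+m}(L(F)))$. Its image in $T_q(L(F'))$ is represented by $\psi v\in H_q(\Map(M_{F'}))$, which proves surjectivity.
\end{proof}

\section{Higman--Thompson groups with polynomial coefficients}\label{S3}

This section is purely algebraic. Its goal is the following theorem.

\begin{theor}\label{vanish}
Let $T$ be a functor on $\bW$ of finite degree, on which $t_0$ acts as the identity.
\begin{enumerate}
\item The group $H_p(V_{d,r};T[r])\otimes R$ is isomorphic to $T(\emptyset)\otimes R$ for $p=0$, and vanishes for $p>0$.
\item The map $H_*(V_{d,r};T[r])\to H_*(V_{d,r+1};T[r+1])$ is an isomorphism.
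\end{enumerate}
\end{theor}

\subsection{A filtration}
Let $\Inj(k,S)$ be the set of injections $\{1,\dots,k\}\to S$. For $k\geq0$ and a $\ZZ\Sym_k$-module $A$, let $P_{k,A}(S)$ be the group of $\Sym_k$-equivariant functions $a\colon\Inj(k,S)\to A$. A morphism $(f,\ell)$ sends $a$ to the function $i\mapsto a(f\circ i)$, where $a(f\circ i)$ is read as zero unless $f\circ i$ is an injection with values in $S$. This makes $P_{k,A}$ a functor on $\bW$. For $k=0$ it is constant.

\begin{lem}\label{filter}
A functor $T$ as in Theorem \ref{vanish} has a finite filtration whose quotients are of the form $P_{k,A}$.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{filter}}]
Let $T$ have degree at most $m$. Let $I^k(S)\subset T(S)$ be spanned by the images of all composites \eqref{word} with $k$ differences and target $S$. These form a decreasing sequence of subfunctors with $I^0=T$, and $I^{m+1}=0$ by Lemma \ref{nil}. On $I^k/I^{k+1}$ we have $t_s=t_0=1$ for all $s$. By \eqref{factor}, we may therefore assume that the action of $(f,\ell)$ depends only on $f$. We denote it by $f^*$.

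Let $T^k(S)\subset T(S)$ consist of the elements killed by $f^*$ whenever the image of $f$ contains fewer than $k$ elements of $S$. This is again a decreasing sequence of subfunctors, with $T^0=T$. In the identity
$$1=\sum_{U\subset S}\epsilon_U\prod_{s\in S\setminus U}e_s,$$
the terms with $|U|>m$ vanish on $T(S)$, and the other terms vanish on $T^{m+1}(S)$. Hence $T^{m+1}=0$.

Put $A=T^k(\{1,\dots,k\})$, and send $v\in T^k(S)$ to the function $i\mapsto i^*v$. By the definition of $T^k$, this is a natural map $T^k\to P_{k,A}$, and its kernel is $T^{k+1}$. To see that it is onto, take $i\in\Inj(k,S)$ and $a\in A$. Let $\rho\colon S_+\to\{1,\dots,k\}_+$ be inverse to $i$ on its image, and $0$ elsewhere. Then $\rho^*a$ maps to the equivariant function supported on the orbit of $i$ with value $a$ at $i$. Such functions span $P_{k,A}(S)$.
\end{proof}

Let $P_k^r$ be the group of locally constant, compactly supported integer functions on the space of $k$-tuples of distinct points of $X_r$. It is the direct limit of the free $\ZZ\Sym_k$-modules $\ZZ^{\Inj(k,L(F))}$. It is therefore flat over $\ZZ\Sym_k$, and the norm map gives
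\begin{equation}\label{tensor}
P_{k,A}[r]\cong P^r_k\otimes_{\ZZ\Sym_k}A.
\end{equation}
Under this identification, increasing $r$ is extension by zero.

\subsection{A resolution}
A vertex $w$ of the forest defines a map $\omega_w\colon\K\to X_r$, $x\mapsto wx$, whose image is called a \textit{cone}. A \textit{chart} is an injection $\omega\colon\K\to X_r$ such that, for all sufficiently long words $u$, the map $x\mapsto\omega(ux)$ is some $\omega_w$. Let $\Omega_k^r$ be the set of $k$-tuples of charts whose images are disjoint and do not cover $X_r$. The group $V_{d,r}$ acts on it by postcomposition.

This action is transitive. Indeed, the image of a chart is a disjoint union of $d^m$ cones for some $m$. So the complement of the images of a tuple is a disjoint union of $r'\geq1$ cones, with $r'\equiv r-k\pmod{d-1}$. For two tuples, subdividing cones makes these numbers equal. Matching the cones then extends the map between the tuples to an element of $V_{d,r}$. The stabilizer of a tuple consists of the elements supported in the complement, so it is isomorphic to $V_{d,r'}$.

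For $1\leq i\leq k$, let $\sigma_i$ be the endomorphism of $\ZZ[\Omega_k^r]$ that replaces the $i$-th chart $\omega$ by the sum of the $d$ charts $x\mapsto\omega(ax)$, $1\leq a\leq d$. The $\sigma_i$ commute with each other and with $V_{d,r}$. Let $\ZZ[\Omega^r_k]\to P_k^r$ send a tuple to the indicator function of the product of its images.

\begin{lem}\label{koszul}
With this augmentation, the Koszul complex of $1-\sigma_1,\dots,1-\sigma_k$ on $\ZZ[\Omega_k^r]$ is a resolution of $P_k^r$.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{koszul}}]
Let $D$ be the free abelian group on the finite words in $1,\dots,d$. The map $D\to D$, $u\mapsto u-\sum_aua$, is injective, as one sees by looking at shortest words. Its cokernel is the torsion-free group of locally constant integer functions on $\K$.

Take $m$ with $rd^m>k$. Let $D_m\subset\ZZ[\Omega_k^r]$ be spanned by the tuples $(\omega_{w_1},\dots,\omega_{w_k})$ whose images lie in $k$ distinct cones of depth $m$. It is a direct sum of copies of $D^{\otimes k}$, one for each $k$-tuple of such cones, and $\sigma_i$ acts on the $i$-th factor. By the K\"unneth formula, the Koszul complex of $D_m$ resolves the subgroup of $P_k^r$ of functions supported on tuples of points in distinct cones of depth $m$. These subgroups exhaust $P_k^r$ as $m$ grows.

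Put $\sigma=\sigma_1\cdots\sigma_k$, and let $D'_m\subset\ZZ[\Omega_k^r]$ consist of the elements carried into $D_m$ by a power of $\sigma$. It is invariant under each $\sigma_i$. The operator $\sigma$ is locally nilpotent on $D'_m/D_m$, but it acts as the identity on Koszul homology. Hence this quotient has no Koszul homology, and $D_m\subset D'_m$ induces an isomorphism in Koszul homology.

Since $\sigma D_m\subset D_{m+1}$, the $D'_m$ increase with $m$. A tuple lies in $D'_m$ as soon as each of its images is a union of cones of depth $m$. So the $D'_m$ exhaust $\ZZ[\Omega_k^r]$, and the lemma follows by passing to the direct limit.
\end{proof}

\begin{proof}[\sc Proof of Theorem {\rm\ref{vanish}}]
We first treat the modules $P_k^r$, using the hyperhomology spectral sequence of the resolution in Lemma \ref{koszul}. Shapiro's lemma gives
$$H_*(V_{d,r};\ZZ[\Omega_k^r])\cong H_*(V_{d,r'}).$$
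By Theorem \ref{SW}, after tensoring with $R$ only a copy of $R$ in degree zero remains. Each $\sigma_i$ acts on it as multiplication by $d$. The first page of the spectral sequence is thus the Koszul complex of $1-d,\dots,1-d$ on $R$, which is exact if $k\geq1$. Therefore
\begin{equation}\label{acyc}
H_*(V_{d,r};P_k^r)\otimes R=0\qquad(k\geq1).
\end{equation}
The inclusion $\Omega_k^r\subset\Omega_k^{r+1}$ gives a map of resolutions. On stabilizers it gives the inclusion $V_{d,r'}\to V_{d,r'+1}$, which is a homology isomorphism by Theorem \ref{SW}. Comparing spectral sequences, we get
\begin{equation}\label{stab}
H_*(V_{d,r};P_k^r)\xrightarrow{\ \cong\ }H_*(V_{d,r+1};P_k^{r+1})\qquad(k\geq0).
\end{equation}

The bar complex of $V_{d,r}$ with coefficients in $P_k^r$ is a bounded below complex of flat $\ZZ\Sym_k$-modules. Tensoring with $A$ preserves acyclicity of such complexes, and quasi-isomorphisms between them. By \eqref{tensor}, both \eqref{acyc} and \eqref{stab} remain true with $P_{k,A}[r]$ in place of $P_k^r$. Part (2) now follows from Lemma \ref{filter} and the five lemma.

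For part (1), note that all morphisms $\emptyset\to S$ act in the same way, because $t_0=1$. They define a map from the constant functor $T(\emptyset)$ to $T$. It is injective, since any morphism $S\to\emptyset$ gives a left inverse. Its cokernel $\overline T$ vanishes on $\emptyset$, so all nonzero quotients in the filtration of $\overline T$ from Lemma \ref{filter} have $k\geq1$. Hence $H_*(V_{d,r};\overline T[r])\otimes R=0$. We are left with the homology of $V_{d,r}$ with trivial coefficients $T(\emptyset)\otimes R$, and $V_{d,r}$ is $R$-acyclic.
\end{proof}

\section{Proof of Theorem I}\label{S4}

Take $Z=Y$. By Proposition \ref{kernel}, the Lyndon--Hochschild--Serre spectral sequence of \eqref{ses} reads
$$H_p(V_{d,r};T_q[r])\Longrightarrow H_{p+q}(\B_{d,r}(O,Y)).$$
By Proposition \ref{poly}, Theorem \ref{vanish} applies to each $T_q$. After tensoring with $R$, the second page is concentrated in the column $p=0$, so
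$$H_q(\B_{d,r}(O,Y);R)\cong T_q(\emptyset)\otimes R=\varinjlim_gH_q(\Map(O\#Y^{\#g});R).$$
This is part (1). The map $\B_{d,r}(O,Y)\to\B_{d,r+1}(O,Y)$ is a map of extensions, and by Theorem \ref{vanish}(2) it induces an isomorphism on second pages. This is part (2).\qed

\begin{rem}
We do not treat arbitrary closed $O$, but the simply connected case follows away from the prime $2$. Let $O$ and $Y$ be closed and simply connected with $n\geq3$, and let $O'$ be $O$ with a ball removed. The map $\B_{d,r}(O',Y)\to\B_{d,r}(O,Y)$ is onto. By isotopy extension, its kernel is a direct limit of quotients of the fundamental groups of the frame bundles of the $M_F$, so it has order at most two. Hence $\B_{d,r}(O,Y)$ has the stable homology of the groups $\Map(O'\#Y^{\#g})$ once $2(d-1)$ is inverted. This includes the groups of type $F_\infty$ with $O=S^{2m}$ and $Y=S^m\times S^m$ from \cite{ABFPW}.
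\end{rem}

\section{The cobordism category}\label{S5}

From now on, $O$ and $Y$ are both surfaces or both handlebodies, $Z$ has genus one, and $d\geq1$. The goal of this section is Proposition \ref{fiber}, which compares $\B$ with a homotopy fiber.

\subsection{Homological stability}
In the next statement, the components of $\partial_0O$ count as spots. \textit{Capping} a spot means filling in its ball and no longer fixing it.

\begin{theor}[Harer \cite{Harer}; Hatcher--Wahl {\cite[Theorem 1.8]{HW}}]\label{harer}
Let $M$ be a spotted surface or handlebody whose genus is sufficiently large in terms of $q$. Then adding a handle at a spot, and capping a spot (possibly the last one), induce isomorphisms on $H_q(\Map(M))$.
\end{theor}

Splitting a spot in two is right inverse to a capping map, so it also induces an isomorphism. Gluing any connected spotted surface or handlebody to a spot is a composite of these three operations. Thus every such gluing is an isomorphism on $H_q$ in large genus.

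Let $\Gamma_\infty=\varinjlim_g\Gamma_g(\emptyset)$, for $O$ of genus zero with $\partial_0O$ connected and nonempty. Its homology groups are finitely generated, by stability and because mapping class groups of surfaces and handlebodies are of type $F_\infty$ (see \cite{McC} for handlebodies).

\begin{lem}\label{indep}
Adding a handle to $O$ at the root, and capping a component of $\partial_0O$, induce isomorphisms on $H_*(\B_{d,r}(O,Y))$. The same holds for $P\B_{1,r}(O,Y)$.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{indep}}]
Each operation gives a map of the sequences \eqref{ses} that is the identity on the image in $V_{d,r}$. Since $h\geq1$, the genus of $M_F$ tends to infinity with $F$. By Theorem \ref{harer}, the map on $\B^c$ is a homology isomorphism. Now compare Lyndon--Hochschild--Serre spectral sequences.
\end{proof}

So the homology does not depend on $O$. We assume from now on that $O$ has genus zero and that $\partial_0O$ is connected and nonempty.

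\subsection{The spectrum $E$}
We follow Tillmann \cite{Till}. Define a bicategory $\bC$ whose objects are the finite sets. A morphism $S\to S'$ consists of a map $f\colon S'\to S$ and, for each $s\in S$, a connected surface or handlebody with one incoming spot $s$ and outgoing spots labeled by $f^{-1}(s)$. (The surfaces have no other boundary.) The $2$-morphisms are isotopy classes of diffeomorphisms relative to the spots. Composition is gluing, and disjoint union is a symmetric monoidal structure. We regard $\bC$ as a symmetric monoidal $\infty$-category, with mapping spaces $\bC(S,S')$ and classifying space $|\bC|$.

Let $*$ be a one-point set. Viewing the incoming spot as the root, we have
$$\bC(*,S)\simeq\coprod_{g\geq0}B\Gamma_g(S).$$
Let $c\colon*\to\emptyset$ be the morphism of genus zero, and $t\colon*\to*$ the morphism of genus one. Copies of $c$ connect every object to $\emptyset$, so $|\bC|$ is a connected $E_\infty$-space. We define $E$ to be the connective spectrum with
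$$|\bC|\simeq\Omega^\infty\Sigma E.$$
Let $y\in\pi_0E=\pi_1(|\bC|,\emptyset)$ be the loop $t$, moved to the base point along $c$.

Let $\cN(S)$ be the mapping telescope of precomposition with $t$ on $\bC(*,S)$. Then $\cN$ is a functor on $\bC$, and $\cN(S)\simeq\ZZ\times B(\varinjlim_g\Gamma_g(S))$. Its homotopy colimit is contractible, since $\cN$ is a telescope of representable functors. Let $\cL(S)\simeq\Omega^\infty E$ be the homotopy fiber of $\hocolim_{\bC}\cN\to|\bC|$ over $S$.

\begin{lem}\label{gc}
The natural map $\cN(S)\to\cL(S)$ is a homology isomorphism for every $S$. In particular, $H_*(\Gamma_\infty)\cong H_*(\Omega_0^\infty E)$, and $\pi_0E$ is infinite cyclic with generator $y$. For surfaces, $E$ is the connective cover of $MTSO(2)$.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{gc}}]
Suppose that all morphisms of a category act on a diagram of spaces by homology isomorphisms. The group completion theorem says that each value of the diagram then maps by a homology isomorphism to the homotopy fiber of the projection from the homotopy colimit to the classifying space; see \cite{MS}, \cite[Section 3]{Till} and \cite[Section 7]{GMTW}. By Theorem \ref{harer}, it applies to $\cN$. On path components, for $S=*$, the resulting bijection $\ZZ\to\pi_1|\bC|$ sends $g$ to the loop $t^g$.

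Diffeomorphism groups of surfaces relative to nonempty boundary have contractible components \cite{ES}. So in the surface case there is a symmetric monoidal functor from $\bC$ to the oriented cobordism category. The classifying space of the latter is $\Omega^{\infty}\Sigma MTSO(2)$, as an infinite loop space \cite{GMTW,Ng}. The composite
$$\ZZ\times B\Gamma_\infty\to\Omega^\infty E\to\Omega^\infty MTSO(2)$$
is a homology isomorphism by \cite{MW} and \cite[Section 7]{GMTW}. Hence the second map is a homology isomorphism of infinite loop spaces, and so an equivalence.
\end{proof}

\subsection{Forests}
Let $\bF$ be the category whose objects are the finite sets, and whose morphisms $S\to S'$ are the finite planar $d$-ary forests with one tree for each element of $S$ and with leaves labeled bijectively by $S'$. Composition is grafting, and disjoint union makes $\bF$ symmetric monoidal. Replacing each caret by the piece $Y^d$, and each trivial tree by a collar, defines a symmetric monoidal functor
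$$\Phi\colon\bF\to\bC.$$
Let $\bF_r$ be the connected component of $\bF$ containing $\{1,\dots,r\}$. For $d=1$, the endomorphisms of this set that do not permute the labels form a subcategory $\NN^r\subset\bF_r$.

\begin{prop}\label{fiber}
There is a homology isomorphism from $B\B_{d,r}(O,Y)$ to a path component of the homotopy fiber of $|\Phi|\colon|\bF_r|\to|\bC|$. For $d=1$, the same holds for $P\B_{1,r}(O,Y)$, with $\NN^r$ in place of $\bF_r$.
\end{prop}

\begin{proof}[\sc Proof of Proposition {\rm\ref{fiber}}]
\textit{Step 1: A model for $B\B$.}
Let $\bM$ be the following category. An object is a connected surface or handlebody $M$ with a root, and with spots labeled by an object $S$ of $\bF_r$. A morphism $M\to M'$ is a forest $F\colon S\to S'$ together with an isotopy class of diffeomorphisms $M\cup\Phi(F)\to M'$ relative to the root and the spots. This is a Grothendieck construction, so Thomason's theorem \cite{Tho} gives
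\begin{equation}\label{thomason}
|\bM|\simeq\hocolim_{S\in\bF_r}\bC(*,S).
\end{equation}

Let $\widehat M$ be the result of gluing an infinite tree of pieces to each spot of $M$. Let $\bG$ be the groupoid with the same objects as $\bM$, whose morphisms are the classes of asymptotically rigid diffeomorphisms $\widehat M\to\widehat{M'}$. Rigid extension is a functor $\bM\to\bG$. We claim that it is an equivalence on classifying spaces.

By Quillen's Theorem A, it suffices to show that, for each object $M_0$, the category of pairs $(M,\alpha\colon\widehat M\to\widehat{M_0})$ is filtered. The suited submanifolds of $\widehat{M_0}$, with $\alpha=\id$, form a directed system of such pairs. Any pair $(M,\alpha)$ maps to all sufficiently large ones, since $\alpha^{-1}$ takes a large suited submanifold to a suited submanifold of $\widehat M$ and is rigid outside it. Two parallel morphisms of pairs have the same image in $\bG$. Their forests agree, because the forest is determined by the behavior at infinity. Their diffeomorphisms extend to maps related by a compactly supported isotopy, so they become isotopic after attaching finitely many pieces. Thus the two morphisms are coequalized, and the claim follows.

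In particular, the component of $|\bM|$ containing $W_g(\{1,\dots,r\})$ is a classifying space for $\B_{d,r}(O\#Z^{\#g},Y)$.

\textit{Step 2: Stabilization.}
Precomposition with $t$ is a self-map of $|\bM|$. On the components just described it adds a handle to $O$, so it is a homology isomorphism by Lemma \ref{indep}. Hence $B\B$ maps by a homology isomorphism to a component of the telescope. By \eqref{thomason}, the telescope is $\hocolim_{\bF_r}\cN\circ\Phi$. By Lemma \ref{gc}, the map
$$\hocolim_{\bF_r}\cN\circ\Phi\to\hocolim_{\bF_r}\cL\circ\Phi$$
is a homology isomorphism. Finally, $\cL$ is the diagram of fibers of a fibration over $|\bC|$ with contractible total space. So the target is the pullback of this fibration along $|\Phi|$, which is the homotopy fiber of $|\Phi|$.

For $P\B_{1,r}(O,Y)$, run the same argument with forests in $\NN^r$ and diffeomorphisms that preserve the labels of the ends.
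\end{proof}

\section{Proof of Theorem II}\label{S6}

Let $d\geq2$. Let $\bV$ be the groupoid whose objects are the finite sets, and whose morphisms are the homeomorphisms $S\times\K\to S'\times\K$ given by finitely many prefix replacements. It is equivalent to the symmetric monoidal groupoid of finitely generated free Cantor algebras. There is a symmetric monoidal functor $\bF\to\bV$. It is an equivalence on classifying spaces, by Step 1 above with the manifolds omitted.

Szymik and Wahl prove Theorem \ref{SW} in the following more precise form \cite[Theorem 3.6 and Section 5]{SW}. The group completion of $|\bV|\simeq|\bF|$ is $\Omega^\infty K$ for a spectrum $K\simeq\Sph/(d-1)$, and for $r\geq1$ the group completion map takes $|\bF_r|\simeq BV_{d,r}$ to a component of $\Omega^\infty K$ by a homology isomorphism.

Since $|\bC|$ is group-like, $|\Phi|$ factors through a map of spectra $\varphi\colon K\to\Sigma E$.

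\begin{lem}\label{attach}
The fiber of $\varphi$ is equivalent to $E_{d,h}$.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{attach}}]
View $\Sph/(d-1)$ as the homotopy coequalizer of $1,d\colon\Sph\to\Sph$. A map from it to a spectrum is then a point $x$ of the associated infinite loop space, together with a path from $x$ to the $d$-fold sum of $x$.

The object $*$ and the caret $*\to\{1,\dots,d\}$ define a map $\Sph/(d-1)\to K$. It is onto on $\pi_0$, which is generated by $*$. Both spectra are connective, with homology $\ZZ/(d-1)$ concentrated in degree zero, so this map is an equivalence.

Its composite with $\varphi$ is given by the point $*\in|\bC|$ and the path $Y^d$. Slide the point to the base point along $c$. The path becomes the loop that runs backwards along $c$, then along $Y^d$, and then along the union of $d$ copies of $c$. Capping the outgoing spots of $Y^d$ leaves a morphism $*\to\emptyset$ of genus $h$, which is isomorphic to $c\circ t^h$. So the loop represents $hy$. Therefore $\varphi$ is identified, up to sign, with the composite
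$$\Sph/(d-1)\to\Sigma\Sph\xrightarrow{\ hy\ }\Sigma E,$$
where the first map collapses the bottom cell. The fiber of this composite is the homotopy pushout of $d-1\colon\Sph\to\Sph$ and $hy\colon\Sph\to E$, which is $E_{d,h}$.
\end{proof}

\begin{proof}[\sc Proof of Theorem {\rm\ref{Main2}}]
Pull back the path fibration of $|\bC|$ to $|\bF_r|$, and also to the corresponding component of $\Omega^\infty K$. The group $\pi_1K$ is finite, so it maps trivially to $\pi_1|\bC|\cong\ZZ$. Hence both fibrations have trivial monodromy on the homology of their fiber $\Omega^\infty E$. The map of bases is a homology isomorphism, so by the Serre spectral sequence the map of total spaces is one too.

The first total space is the homotopy fiber in Proposition \ref{fiber}. By Lemma \ref{attach}, the second is a union of components of $\Omega^\infty E_{d,h}$. Each of these is equivalent to $\Omega^\infty_0E_{d,h}$.
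\end{proof}

\begin{proof}[\sc Proof of Corollary {\rm\ref{Cor3}}]
For handlebodies, $y\colon\Sph\to E$ has a left inverse by Lemma \ref{euler}. So $E\simeq\Sph\vee E'$, with $y$ the inclusion of the first summand, and $E_{d,h}$ is the cofiber of
$$(d-1,h,0)\colon\Sph\to\Sph\vee\Sph\vee E'.$$
An element of $GL_2(\ZZ)$ takes $(d-1,h)$ to $(\delta,0)$. Hence $E_{d,h}\simeq\Sph/\delta\vee E$. The first assertion follows from Theorem \ref{Main2}, Lemma \ref{gc} and Theorem \ref{SW}.

For surfaces, Lemma \ref{euler} gives the same splitting after inverting $2$. If $d$ is even, then $d-1$ and $\delta$ are odd, so $E_{d,h}$ and $\Sph/\delta\vee E$ are both equivalent to $E$ after localizing at $2$. The homology groups being compared are finitely generated, and they agree both at $2$ and away from $2$. So they are isomorphic.

In these cases, the homology is therefore $H_*(\Gamma_\infty)$ if $\delta=1$. If $\delta>1$, it contains $H_*(\Gamma_\infty)\oplus\widetilde H_*(V_{\delta+1,1})$ as a direct summand. The second term is nonzero by Theorem \ref{SW}, so finite generation rules out an isomorphism with $H_*(\Gamma_\infty)$.

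It remains to consider surfaces with $d$ odd. Then $\B$ maps onto $V_{d,r}$, whose abelianization is $\ZZ/2$ (see \cite{SW}), whereas $\Gamma_\infty$ is perfect. So the homology is not the stable one.
\end{proof}

\section{Proof of Theorem IV}\label{S7}

Let $d=1$. Then $\bF$ is the free symmetric monoidal category on the one-object category $\NN$, whose classifying space is $S^1$. Thus
$$|\bF|\simeq\coprod_{r\geq0}(S^1)^r\hq\Sym_r$$
is the free $E_\infty$-space on the unbased space $S^1$. By definition, $\mu$ is the $E_\infty$-map extending the unit $S^1\to\Omega^\infty\Sigma\Sph$. The $E_\infty$-maps $|\Phi|$ and $hy\circ\mu$ restrict on $S^1$ to the freely homotopic loops $t^h$ and $hy$, so they are homotopic. The first assertion of Theorem \ref{Main4} now follows from Proposition \ref{fiber}. All components of the homotopy fiber are equivalent, since translation by $\Omega^\infty E$ permutes them transitively.

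In the same way, $P\B_{1,r}(O,Y)$ has the homology of a component of the homotopy fiber of $hy\circ\mu$ on the torus $(S^1)^r$. On fundamental groups this map is $(n_1,\dots,n_r)\mapsto h\sum n_i$. The covering space corresponding to its kernel deformation retracts to a copy of the subtorus
$$\TT=\{(z_1,\dots,z_r)\in(S^1)^r:z_1\cdots z_r=1\}.$$
Each component of the homotopy fiber lifts to this covering space, so we may replace $(S^1)^r$ by $\TT$. The component in question is then the total space of a principal $\Omega_0^\infty E$-fibration over $\TT$.

A based map $a\colon\TT\to S^1$ has a stable class $[a]\colon\Sigma^\infty\TT\to\Sigma\Sph$. Our fibration is classified by $hy\circ\theta$, where $\theta=[z_1]+\dots+[z_r]$. Under the stable splitting of $S^1\times S^1$, the multiplication of $S^1$ is the identity on each circle and the Hopf map $\eta$ on the top cell. Hence
\begin{equation}\label{hopf}
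[ab]=[a]+[b]+\eta\,[a][b].
\end{equation}
Since $z_1\cdots z_r=1$ on $\TT$, repeated use of \eqref{hopf} gives $\theta=\eta\circ\theta'$ for some $\theta'\colon\Sigma^\infty\TT\to\Sigma^2\Sph$.

If $r\leq2$, then $\theta'=0$ for dimension reasons. If $h$ is even, then $hy\eta=0$ because $2\eta=0$. For surfaces, $y\eta$ lies in $\pi_1E\cong H_1(\Gamma_\infty)=0$. In each of these cases the fibration is trivial. Its total space $\TT\times\Omega_0^\infty E$ has the homology of $\ZZ^{r-1}\times\Gamma_\infty$.

Finally, consider handlebodies with $h$ odd and $r\geq3$. By Lemma \ref{euler}, the element $hy\eta=y\eta$ of $\pi_1E\cong H_1(\Gamma_\infty)$ has order two. The transgression $H_2(\TT)\to H_1(\Gamma_\infty)$ takes values in $\{0,y\eta\}$, because the classifying map factors through $\Sigma\Sph$. On the $2$-torus of points $(a,b,(ab)^{-1},1,\dots,1)$, formula \eqref{hopf} gives $\theta=\eta[a][b]$, so the transgression takes the value $y\eta$. The five-term exact sequence now gives
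$$H_1(P\B_{1,r}(O,Y))\cong\ZZ^{r-1}\oplus H_1(\Gamma_\infty)/\langle y\eta\rangle.$$
Its torsion subgroup has half the order of that of $H_1(\ZZ^{r-1}\times\Gamma_\infty)$. This completes the proof of Theorem \ref{Main4}.\qed

\appendix
\section{The Euler characteristic as a map of spectra}\label{App}

We use two results on Waldhausen's spectrum $A(*)$, whose group $\pi_0A(*)\cong\ZZ$ records the Euler characteristic. First, the unit $\Sph\to A(*)$ has a left inverse \cite{Wald}. Second, by Raptis and Steimle \cite[Theorems 3.1 and 4.4]{RS}, the category of cospans of homotopy finite spaces, with composition by homotopy pushout, has classifying space $\Omega^\infty\Sigma A(*)$. Their equivalence sends a cospan $M_0\to M\leftarrow M_1$ to the edge $M/M_0$ of the $S_\bullet$-construction. It is natural in exact functors, so it respects the $E_\infty$-structures given by sums.

\begin{lem}\label{euler}
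There is a map of spectra $\chi\colon E\to\Sph$ such that $\chi\circ y$ has degree $-1$ in the handlebody case, and degree $-2$ in the surface case.
\end{lem}

\begin{proof}[\sc Proof of Lemma {\rm\ref{euler}}]
A morphism $M$ of $\bC$ gives a cospan $M_0\to M\leftarrow M_1$, where $M_0$ and $M_1$ are the unions of its incoming and of its outgoing spots. Each component of $M$ is aspherical and contains a spot, so the space of homotopy automorphisms of $M$ relative to the spots has contractible components. Isotopy classes of diffeomorphisms therefore determine equivalences of cospans, uniquely up to contractible choice. Gluing is a homotopy pushout, and disjoint union is the sum. We obtain a symmetric monoidal functor from $\bC$ to the category of cospans, and hence a map $E\to A(*)$. Let $\chi$ be its composite with the left inverse of the unit.

The degree of $\chi\circ y$ is the Euler characteristic of the genus one morphism $t$ relative to its incoming spot. For a solid torus relative to a disc, this is $0-1=-1$. For a two-holed torus relative to a circle, it is $-2-0=-2$.
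\end{proof}

\end{document}
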